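# Variable horizons without ghost forces: exact coupling of nonlocal and local models across arbitrary interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonlocal model can be joined to another model along a sharp interface by shrinking its horizon to zero. In the existing energies this creates spurious "ghost" forces. For diffusion we remove these forces to all orders, in every dimension, on every open set, and for every nonincreasing radial kernel of finite range. The coupled solution equals the local solution outside the nonlocal region. Inside, it satisfies an optimal pointwise second-order estimate whose constant is independent of the geometry. For nonlinear bond-based peridynamics we give an explicit variable-horizon energy with no ghost forces under homogeneous deformations, and prove second-order convergence in the linear case. Finally, we prove that no coupling by an energy with nonnegative interactions passes the full quadratic patch test.

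## 1. The problem and previous results

Du, Han, Mengesha, Scott and Tian [1] couple a nonlocal energy, whose horizon vanishes at an interface, to a regional fractional energy. They prove well-posedness and Γ-convergence. Their work continues the programme of *seamless coupling* [2, 3].

The goal of that programme is a coupling that keeps the given nonlocal law in the bulk, comes from an energy, has nonnegative interactions, and introduces no artefacts. The last requirement is measured by *patch tests*: common solutions of the two models should also solve the coupled model. The best previous results that we know are the following.

- Silling, Littlewood and Seleson [4] showed that rescaling a kernel by a variable horizon produces ghost forces even for affine states. The review [5] records this defect for the energy-based variable-horizon methods. Splice methods [4, 6] pass patch tests but do not come from an energy.
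- Du, Li, Lu and Tian [7] constructed a one-dimensional energy-based coupling that passes the affine patch test and has a maximum principle. They proved a uniform $O(\delta)$ error for horizon $\delta$. For lattice models, affine consistency is known in two and three dimensions [8, 9].
- You, Yu and Kamensky [10] obtained a uniform $O(\delta^2)$ error for a Neumann-type problem on smooth convex planar domains. They observed first order for the associated coupling.
- Han, Scott and Tian [11] treat horizons comparable to $\delta\operatorname{dist}(x,\partial\Omega)$. They prove an $O(\delta^2)$ error in $L^2$ under $H^2$ regularity.

Theorems 1 and 2 below achieve all four requirements for diffusion. They give consistency for *all* equilibria and need no regularity of the interface or of the solution. Corollary 3 gives a second-order rate for the unmodified model of [1]. Theorem 4 treats peridynamics. Theorem 5 shows that the one quadratic patch test we do not pass cannot be added.

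Functions of the Laplacian were used to impose local boundary conditions on nonlocal operators in [12]. Obtaining finite range from finite propagation speed goes back to [13]. Our main idea is to apply this calculus in the conformal metric defined by the horizon, and to prove that the resulting kernel is nonnegative up to the edge of its support.

## 2. Results

For a bilinear form we write $E(u)=E(u,u)$. A *profile* is a nonincreasing function $J:(0,\infty)\to[0,\infty)$ that vanishes on $[1,\infty)$ and satisfies
$$\int_{\mathbb R^n}|z|^2J(|z|)\,dz=2n .$$
Indicator kernels and truncated fractional kernels are examples.

Let $D\subset\mathbb R^n$ be any open set and let $\sigma=\operatorname{dist}(\cdot,\partial D)$. The horizon $h$ and the conductivity $w$ are smooth positive functions on $D$, with $\delta=\sup h<\infty$ and
$$h\le\varepsilon\sigma,\qquad h^j\big(|\nabla^j\log h|+|\nabla^j\log w|\big)\le\varepsilon\quad(1\le j\le N:=8n+10).\tag{H}$$

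The number $\varepsilon$ is small but fixed; it need not tend to zero with $\delta$. For example, let $\eta$ be Stein's regularized distance [14], so that $\eta\asymp\sigma$ and $|\nabla^j\eta|\le C_j\sigma^{1-j}$. Let $\chi$ be smooth with $0<\chi(t)\le\min(t,1)$ for $t>0$, $\chi(t)=t$ for $t\le\frac12$, and $\chi=1$ for $t\ge2$. For small $c=c(n)$, the functions $h=\delta\chi(c\varepsilon\eta/\delta)$ and $w=1$ satisfy (H). This horizon equals $\delta$ outside a layer of width $O(\delta)$.

Let $d$ be the distance of the metric $g=h^{-2}|dx|^2$, with $d=\infty$ between different components. Call $x$ a *bulk point* if $h$ and $w$ are constant on $B(x,h(x))$. Call $u$ *harmonic* if $\operatorname{div}(w\nabla u)=0$ in $D$. Put
$$a(u,v)=\int_Dw\,\nabla u\cdot\nabla v\,dx ,$$
with the convention that $a(v)<\infty$ includes $v\in H^1_{\rm loc}(D)$.

**Theorem 1 (no ghost forces).** Let $\varepsilon\le\varepsilon_0(n)$. There is a symmetric function $\Theta$ with $|\Theta-1|\le C(n)\varepsilon\le\frac12$ such that
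$$\gamma(x,y)=\Theta(x,y)\frac{\sqrt{w(x)w(y)}}{(h(x)h(y))^{(n+2)/2}}\,J(d(x,y)),$$
$$E(u,v)=\frac12\iint_{D\times D}\gamma(x,y)\,(u(x)-u(y))(v(x)-v(y))\,dx\,dy$$
have the following properties.

1. At a bulk point $x$ the kernel is the prescribed one: $\gamma(x,y)=w(x)h(x)^{-n-2}J(|x-y|/h(x))$.
2. $E(u,\varphi)=0$ for every harmonic $u$ and every $\varphi\in C_c^\infty(D)$.
3. If $a(v)<\infty$, then $E(v)\le a(v)$. If also $u$ is harmonic with $a(u)<\infty$, then $E(u,v)=a(u,v)$.

In part 3, $v$ need not vanish on $\partial D$. Thus the nonlocal model has exactly the local Dirichlet-to-Neumann form.

We next attach $D$ to an arbitrary exterior model. Set $d\mu=wh^{-2}dx$ and
$$Z_0=\{z\in L^2(\mu):a(z)<\infty\},\qquad Z=\{z\in L^2(\mu):E(z)<\infty\}.$$
These functions are extended by zero outside $D$. We shall see that $C_c^\infty(D)$ is dense in both spaces, so their elements have zero boundary values. The exterior model consists of the following data.

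- Linear spaces $Z_0\subset V_0\subset V$ of functions on a set $\Omega\supset D$, with $a(v)<\infty$ for $v\in V$.
- A nonnegative symmetric form $b$ on $V$ that vanishes on $Z_0\times V$, such that $a+b$ is positive definite on $V_0$.
- A linear functional $\ell$ on $V_0$ with $\ell(z)=\int_Dfz\,dx$ on $Z_0$, where $\int_Dh^2f^2/w<\infty$.

This covers Dirichlet, Robin and mixed conditions, transmission to a local equation with measurable coefficients, and transmission to the fractional model of [1]. Since $V\cap Z=Z_0$, we may extend $b$ and $\ell$ by
$$b(v+z,v'+z')=b(v,v'),\qquad \ell(v+z)=\ell(v)+\int_D fz\qquad(z,z'\in Z).$$

Define
$$F(|\xi|^2)=\int(1-\cos\xi\cdot z)J(|z|)\,dz,\qquad m(\lambda)=\frac1{F(\lambda)}-\frac1\lambda .$$

**Theorem 2 (exact transmission).** Let $\varepsilon\le\varepsilon_1(n,J)$. Suppose $u_0\in V$ satisfies $(a+b)(u_0,v)=\ell(v)$ for all $v\in V_0$. Then there is a unique $u_h\in u_0+V_0+Z$ such that
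$$(E+b)(u_h,v)=\ell(v)\qquad\text{for all }v\in V_0+Z .$$
The following hold with constants $C,c>0$ depending only on $n$ and $J$.

1. We have $u_h-u_0\in Z$. In particular, $u_h=u_0$ outside $D$. Moreover,
$$E(u_h-u_0)+\|u_h-u_0\|^2_{L^2(\mu)}\le C\int_Dh^2f^2/w .$$
2. For almost every $x\in D$,
$$|u_h(x)-u_0(x)|\le C\,\frac{h(x)^2}{w(x)}\,\operatorname*{ess\,sup}_{y\in D}e^{-c|x-y|/\delta}|f(y)| .$$
3. Suppose $w=1$, and that the $r$-neighbourhood of $\operatorname{supp}f$ lies in $\{x\in D:h(x)=\delta\}$. Then
$$\|u_h-u_0-\delta^2m(-\delta^2\Delta)f\|_{L^2(\mathbb R^n)}\le C\delta^2e^{-cr/\delta}\|f\|_{L^2}.$$

The function $\delta^2m(-\delta^2\Delta)f$ is the difference between the nonlocal and local solutions in all of $\mathbb R^n$. So part 3 says that the coupling reproduces the true nonlocal correction up to an exponentially small error. Since $m(0)=\frac1{24}\int z_1^4J>0$, it also shows that the order $h^2$ in part 2 is optimal.

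We now return to the model of [1] with $p=2$ and $\frac12<s<1$. There a bounded Lipschitz domain $\Omega$ is split into Lipschitz domains $D=\Omega_1$ and $\Omega_2$. The form $b$ is the regional fractional form on $\Omega_2$. Traces match on the interface and vanish on $\partial\Omega$. The form on $D$ and its local limit are
$$E_\delta(u)=\overline C_{n,2}\int_D\int_{B(x,\delta\sigma(x))}\alpha(x)\frac{|u(x)-u(y)|^2}{\delta^{n+2}\sigma(x)^{n+2s}}\,dy\,dx,\qquad a_0(u)=\int_D\alpha\sigma^{2-2s}|\nabla u|^2,$$
where $\overline C_{n,2}\int_{B_1}z_1^2\,dz=1$ and $\alpha$ is bounded between positive constants.

**Corollary 3.** Let $\alpha$ be Lipschitz. Let $u_\delta$ and $u_0$ be the solutions for $E_\delta+b$ and $a_0+b$ with load $f\in L^2(\Omega)$. For small $\delta$, with $C$ independent of $\delta$ and $f$,
$$(E_\delta+b)(u_\delta-u_0)^{1/2}\le C\delta\|f\|_{L^2},\qquad\|u_\delta-u_0\|_{L^2(\Omega)}\le C\delta^2\|f\|_{L^2}.$$

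For nonlinear and vector-valued models we use a different, explicit construction. Let $D$ be bounded and open. In place of (H), assume only that $h$ is locally Lipschitz with $0<h\le\sigma$ and $|\nabla h|\le1$. One may take $h=\min(\delta,\sigma)$. For a segment $[x,y]\subset D$ put
$$\theta=\frac{y-x}{|y-x|},\qquad\rho=\int_{[x,y]}\frac{ds}{h},\qquad d\nu=\mathbf 1_{\{\rho<1\}}\Big(\frac{\rho}{|x-y|}\Big)^{n-2}\frac{dx\,dy}{h(x)h(y)} .$$
Other pairs carry no $\nu$-mass.

Let $W(p,z)\ge0$ be a measurable bond potential that is $C^1$ in the vector $p$. Assume that $\sup_{|p|\le R}(W+|\partial_pW|)$ is integrable over $z\in B_1$ for each $R$. Define
$$I_h(u)=\iint W\Big(\frac{u(y)-u(x)}{|y-x|},\rho\theta\Big)d\nu,\qquad W_0(G)=\int_{B_1}W\Big(\frac{Gz}{|z|},z\Big)dz .$$
Where $h=\delta$ we have $\rho\theta=(y-x)/\delta$ and $d\nu=\delta^{-n}dx\,dy$ for $|x-y|<\delta$. So there $I_h$ is the usual bond-based energy.

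**Theorem 4 (peridynamics).**

1. If $u$ is affine with gradient $G$, then $I_h(u)=|D|W_0(G)$, and for every Lipschitz $v$,
$$\frac d{dt}\Big|_{t=0}I_h(u+tv)=\int_DDW_0(G):\nabla v\,dx .$$
Thus the coupled energy $A_h(u)=I_h(u)+\int_{\Omega\setminus D}W_0(\nabla u)$ has no ghost forces and no surface effects at affine states. If $W$ is convex in $p$, then $I_h(u)\le\int_DW_0(\nabla u)$ for all $u\in W^{1,1}_{\rm loc}$.

2. Let $W(p,z)=q(|z|)(p\cdot z/|z|)^2$, where $q$ has a positive lower bound on some subinterval of $(0,1)$. Let $\Omega\supset D$ be a bounded $C^2$ domain. Then the quadratic form $A_h$ on $H_0^1(\Omega;\mathbb R^n)$ is closable and coercive in $L^2$. Let $u_h$ solve the problem for its closure with load $f\in L^2$, and let $u_0$ solve the Lamé problem for $A_0(u)=\int_\Omega W_0(\nabla u)$. With $\delta=\sup h$,
$$A_h(u_h-u_0)^{1/2}\le C\delta\|f\|_{L^2},\qquad\|u_h-u_0\|_{L^2}\le C\delta^2\|f\|_{L^2}.$$
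The constant depends only on $\Omega$ and $q$, not on $D$ or $h$.

For $w=1$, Theorem 1 passes the patch test for all harmonic polynomials. Among quadratics this leaves only $|x|^2$. To see that this omission is forced, consider any form
$$\mathcal E(u,v)=\frac12\iint(u(x)-u(y))(v(x)-v(y))\,d\Gamma+\int A\nabla u\cdot\nabla v\,dx .$$
Here $A\ge0$ is a locally integrable symmetric matrix field, and $\Gamma\ge0$ is a symmetric measure on $\{0<|x-y|\le R\}$ with $|x-y|^2\Gamma$ locally finite.

Let $U=\{|x'|<L,\ |x_n|<6R\}$ with $L\ge4R$. Assume that on each of the sets $U\cap\{\pm x_n>R\}$ the model is of one of two types:

- *Local:* $A=I$ and no bond ends there. Put $M_\pm=0$.
- *Nonlocal:* $A=0$, and bonds ending there have density $J_\pm(|x-y|)$ with $\int z_n^2J_\pm=2$. Put $M_\pm=\int z_n^4J_\pm$.

**Theorem 5 (obstruction).** Suppose $\mathcal E(p,\varphi)=-\int\varphi\,\Delta p$ for all polynomials $p$ of degree at most two and all $\varphi\in C_c^\infty(U)$. Then
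$$|M_+-M_-|\le C(n)R^3/L .$$

Consider a local-to-nonlocal coupling whose range and transition width are $O(\delta)$. Then $|M_+-M_-|\asymp\delta^2$ and $R\asymp\delta$. At a $C^1$ point of the interface we can take $L/R\to\infty$ as $\delta\to0$. So the quadratic patch test fails for all small $\delta$.

Our all-orders result concerns scalar linear diffusion. For nonlinear and vector-valued models we claim only what Theorem 4 states.

## 3. Proof of Theorem 1

### 3.1 Geometry and functional calculus

By (H), each of $\sigma,h,w$ changes by a factor of at most $e^{\varepsilon R}$ along a curve of $g$-length $R$. Hence the closed $d$-balls $\mathcal B(x,R)$ are compact and $g$ is complete. Also $d(x,y)=(1+O(\varepsilon))|x-y|/h(x)$ whenever $d(x,y)\le5$ or $|x-y|\le5h(x)$.

Write $d\mu=\omega^2d\mathrm{vol}_g$, where $\omega^2=wh^{n-2}$. Then
$$\mu(\mathcal B(x,R))\le C\omega(x)^2R^ne^{(n+3)\varepsilon R},\qquad\mu(\mathcal B(x,r))\ge C^{-1}\omega(x)^2r^n\quad(r\le1).\tag{1}$$

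The operator
$$H=-h^2w^{-1}\operatorname{div}(w\nabla\,\cdot)$$
is the weighted Laplacian of $(D,g,\mu)$, and its form is $a$. We use the following standard consequences of completeness [13, 15].

- $H$ is essentially self-adjoint on $C_c^\infty(D)$ in $L^2(\mu)$, and $C_c^\infty(D)$ is dense in $Z_0$.
- $\cos(t\sqrt H)$ has *range* $|t|$: it enlarges supports by at most $|t|$ in the distance $d$.
- If $\phi$ is bounded, continuous and even, with Fourier transform supported in $[-R,R]$, then $\phi(\sqrt H)$ has range $R$.

Such an operator $\phi(\sqrt H)$ extends to $L^2_{\rm loc}$. It preserves $C_c^\infty(D)$ by elliptic regularity.

### 3.2 Positivity

**Lemma 6.** Let $Q$ be nonincreasing with $Q(|z|)\in C_c^\infty(B_1)$, and let $\Phi_Q(|\xi|^2)$ be the Fourier transform of $Q(|z|)$. If $\varepsilon\le\varepsilon_0(n)$, then $\Phi_Q(H)$ has, with respect to $\mu$, the symmetric kernel
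$$\Theta_Q(x,y)\frac{Q(d(x,y))}{\omega(x)\omega(y)},\qquad|\Theta_Q-1|\le C(n)\varepsilon .$$
We have $\Theta_Q(x,y)=1$ if $y$ is a bulk point. Moreover $\Phi_Q(H)1=\Phi_Q(0)$.

The error is multiplicative, and its constant does not depend on $Q$.

*Proof.* We use Hadamard's parametrix [16, §17.4] and track its dependence on $\varepsilon$. Multiplication by $\omega$ conjugates $H$ to the nonnegative operator $P=-\Delta_g+\omega^{-1}\Delta_g\omega$ on $L^2(\mathrm{vol}_g)$. We must show that $\Phi_Q(P)$ has kernel $(1+O(\varepsilon))Q(d)$.

*Coordinates.* Fix $y$ and rescale by $h(y)$. On the ball of radius $10$, the functions $h/h(y)$ and $w/w(y)$ are $1+O(\varepsilon)$ in $C^N$. By the geodesic equation, $\exp_y=\mathrm{id}+O(\varepsilon)$ in $C^{N-1}(B_5)$. So it defines normal coordinates $z$, with $|z|=d(x,y)$. In these coordinates, $g-I$ and $\omega^{-1}\Delta_g\omega$ are $O(\varepsilon)$ in $C^{N-2}$.

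*Amplitudes.* Let $\vartheta=\sqrt{\det g}$ and set
$$U_0=\vartheta^{-1/2},\qquad U_k(z)=-U_0(z)\int_0^1s^{k-1}\frac{PU_{k-1}}{U_0}(sz)\,ds\quad(1\le k\le M:=3n).$$
With $U_{-1}=0$, these functions satisfy
$$\big(k+z\cdot\nabla+\tfrac12z\cdot\nabla\log\vartheta\big)U_k=-PU_{k-1}.$$
Each step uses two derivatives. Hence $U_0-1$, $U_1,\dots,U_M$ and $PU_M$ are $O(\varepsilon)$ in $C^{2n}(B_4)$.

*Parametrix.* Let $C_k(t,z)$ be the inverse Fourier transform of $(-\partial_\lambda)^k\cos(t\sqrt\lambda)$ at $\lambda=|\xi|^2$. For $k=-1$ use minus the primitive in $\lambda$. Differentiating these symbols gives, for $k\ge0$,
$$(\partial_t^2-\Delta)C_k=kC_{k-1},\qquad\nabla C_k=-\tfrac z2C_{k-1}.$$
By the Paley–Wiener theorem, $C_k(t)$ is supported in $|z|\le|t|$. The Gauss lemma $g^{ij}z_j=z_i$ now gives
$$(\partial_t^2+P)(U_kC_k)=-(PU_{k-1})C_{k-1}+(PU_k)C_k .$$
The sum over $k$ telescopes, and $\sum_{k=0}^MU_kC_k$ has Cauchy data $(\delta_y,0)$. By Duhamel's formula, for $|t|\le1$,
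$$\cos(t\sqrt P)\delta_y=\sum_{k=0}^MU_kC_k(t)+\mathcal R(t),$$
$$\mathcal R(t)=-\int_0^t\frac{\sin((t-s)\sqrt P)}{\sqrt P}\big[(PU_M)C_M(s)\big]ds .$$
The symbol of $C_M$ is $O((1+|\xi|)^{-M})$, so $C_M(s)$ is bounded in $H^{2n}(\mathbb R^n)$. Therefore $\|(1+P)^n\mathcal R(t)\|_{L^2}\le C\varepsilon$. Interior elliptic estimates, Sobolev embedding and finite propagation speed yield
$$|\mathcal R(t,x)|\le C\varepsilon\,\mathbf 1_{\{d(x,y)\le|t|\}}.\tag{2}$$

*Integration in time.* We have $\Phi_Q(\lambda)=\int\bar Q(t)\cos(t\sqrt\lambda)\,dt$, where
$$\bar Q(t)=\int_{\mathbb R^{n-1}}Q\big(\sqrt{t^2+|z'|^2}\big)\,dz'\le CQ(|t|).$$
Put $Q_k(|z|)=\int\bar Q(t)C_k(t,z)\,dt$. Then $Q_0=Q$ and $Q_k(r)=\frac12\int_r^\infty sQ_{k-1}(s)\,ds$. Monotonicity gives $0\le Q_k\le Q$. By (2) and monotonicity again,
$$\Big|\int\bar Q(t)\mathcal R(t,x)\,dt\Big|\le C\varepsilon\,Q(d(x,y)).$$
So the kernel $\sum_kU_kQ_k(d)+\int\bar Q\mathcal R\,dt$ equals $(1+O(\varepsilon))Q(d)$. Set $\Theta_Q=1$ where $Q(d)=0$.

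If $y$ is a bulk point, then $U_0=1$ and $U_1=\dots=U_M=PU_M=0$ on $B_1$. The kernel is then exactly $Q(d)$.

Finally, $\Phi_Q(0)-\Phi_Q(\lambda)=\lambda\widetilde\Phi(\lambda)$, where $\widetilde\Phi(H)$ has range $1$ by Paley–Wiener. For $\varphi\in C_c^\infty(D)$ we have $\int H\widetilde\Phi(H)\varphi\,d\mu=0$. By symmetry, $\Phi_Q(H)1=\Phi_Q(0)$. ∎

### 3.3 The kernel

Let $Q\ge0$ be nonincreasing and vanish on $[1,\infty)$. Average $Q(\max(r+s,3/j))$ against a smooth probability density in $s\in(1/j,2/j)$. This gives functions $Q^j\le Q$ to which Lemma 6 applies, with $Q^j\to Q$ almost everywhere.

Put $k(\lambda)=F(\lambda)/\lambda$, so that $0\le k\le1$, and let $K=k(H)$. The function $k(|\xi|^2)$ is the Fourier transform of $\kappa(|z|)$, where
$$\kappa(r)=\int_r^\infty s^{1-n}\int_s^\infty J(t)t^{n-1}\,dt\,ds .$$
Indeed, $\kappa=\int G_{|z|}J(|z|)\,dz$, where $G_t$ is the Green function of $B_t$ with pole $0$, extended by zero. The distribution $\Delta G_t$ is the uniform probability measure on $\partial B_t$ minus $\delta_0$, and $\int G_t=t^2/(2n)$.

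Thus $\kappa$ is nonnegative and nonincreasing, with integral $1$. The operators $\Phi_{\kappa^j}(H)$ converge to $K$ in norm. By Lemma 6,
$$K\text{ preserves positivity, has range }1,\text{ and satisfies }K1=1.\tag{3}$$

Next apply Lemma 6 to $J^j$. Let $\Theta$ be a weak-$*$ limit in $L^\infty$ of a subsequence of $\Theta_{J^j}$. This defines $\gamma$ and proves part 1.

Let $E^j$ and $F^j$ be the form and symbol associated with $J^j$. Since $F^j=\Phi_{J^j}(0)-\Phi_{J^j}$, the lemma gives $E^j(u,\varphi)=\int uF^j(H)\varphi\,d\mu$. Let $j\to\infty$. On the right use $|F^j-F|(\lambda)\le o(1)\lambda$ and finite range. On the left use $J^j\le J$, dominated convergence and weak-$*$ convergence. We obtain
$$E(u,\varphi)=\int u\,F(H)\varphi\,d\mu=\int u\,HK\varphi\,d\mu\qquad(\varphi\in C_c^\infty(D)),\tag{4}$$
whenever $u$ is smooth, or $u\in L^2_{\rm loc}$ with $E(u)<\infty$. Since $K\varphi\in C_c^\infty(D)$, part 2 follows.

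### 3.4 No boundary term appears

Let $u$ be harmonic and $\chi\in C_c^\infty(D)$. Since $H(u^2)=-2h^2|\nabla u|^2$, identity (4) gives
$$\frac12\iint\chi(x)\gamma(x,y)|u(x)-u(y)|^2=E(u,\chi u)-\frac12E(u^2,\chi)=\int w|\nabla u|^2K\chi\,dx .$$
Let $\chi\uparrow1$. By (3) and monotone convergence, $E(u)=a(u)$.

Now let $a(v)<\infty$. Project $\nabla v$ onto the closure of $\nabla C_c^\infty(D)$ in $L^2(w\,dx)$. By the local Poincaré inequality, the projection is a gradient. So there are a harmonic $u$ with $a(u)<\infty$ and functions $\varphi_j\in C_c^\infty(D)$ such that
$$a(v-u-\varphi_j)\to0.\tag{5}$$
Along a subsequence, the increments of $u+\varphi_j$ converge to those of $v$ for almost all pairs of points in the same component. By part 2 and $F(\lambda)\le\lambda$,
$$E(u+\varphi_j)=a(u)+E(\varphi_j)\le a(u+\varphi_j).$$
Fatou's lemma gives $E(v)\le a(v)$.

The form $a-E$ is therefore nonnegative, and it vanishes at every harmonic function of finite energy. The Cauchy–Schwarz inequality completes part 3. ∎

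## 4. Proof of Theorem 2

**The space $Z$.** By Fatou's lemma, $E$ is a closed form on $Z$. By (4), its operator extends the restriction of $F(H)$ to $C_c^\infty(D)$. This space is a core for $H$, hence also for $F(H)$, because $0\le F(\lambda)\le\lambda$. So the operator of $E$ is $F(H)$. Consequently $Z=\operatorname{Dom}F(H)^{1/2}$, and $C_c^\infty(D)$ is dense in $Z$.

**The multiplier $m$.** Fix $c_0,r_0>0$ with $J\ge c_0$ on $(0,r_0)$. All constants in this section depend only on $n,c_0,r_0$.

The power series gives $|F(\zeta^2)-\zeta^2|\le|\zeta|^4/10$ for complex $|\zeta|\le1$. For real $|t|\ge\frac12$, the lower bound on $J$ gives $F(t^2)\ge C^{-1}$. For real $t$ and $|\eta|\le1$,
$$\operatorname{Re}F((t+i\eta)^2)\ge F(t^2)-2\eta^2 .$$
Hence $m(\zeta^2)$ is bounded and holomorphic in a strip $|\operatorname{Im}\zeta|<2\tau$.

Choose an even $\psi$ with $\widehat\psi\in C_c^\infty(-1,1)$ and $\sum_{l\in\mathbb Z}\widehat\psi(\cdot-l)=1$. Convolve $m(t^2)$ with $e^{ilt}\psi(t)$ and shift the contour by $i\tau\operatorname{sign}l$. Grouping the terms $\pm l$ gives
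$$m(t^2)=\sum_{l\ge0}m_l(t),\qquad\|m_l\|_\infty\le Ce^{-\tau l},\tag{6}$$
where $m_l$ is even and its Fourier transform is supported in $[-l-1,l+1]$.

**Existence, uniqueness and part 1.** Put $f_*=h^2f/w\in L^2(\mu)$, so that $Hu_0=f_*$ in $D$. Define
$$e=m(H)f_*,\qquad u_h=u_0+e .$$
Since $m$ is bounded and $Fm=1-k$, we have $e\in Z$, with the estimate in part 1. For $\varphi\in C_c^\infty(D)$, identity (4) gives
$$E(u_h,\varphi)=\int f_*K\varphi\,d\mu+\int f_*(1-K)\varphi\,d\mu=\int f\varphi\,dx=a(u_0,\varphi).$$
By density, $E(u_h,z)=\int fz$ for all $z\in Z$.

If $v$ is harmonic with finite energy, then $E(u_0,v)=a(u_0,v)$ and $E(e,v)=0$, by Theorem 1 and density. By (5) and $E\le a$, it follows that $E(u_h,v)=a(u_0,v)$ whenever $a(v)<\infty$. Since $b(u_h,\cdot)=b(u_0,\cdot)$, the function $u_h$ solves the problem.

For uniqueness, let $u=v+z\in V_0+Z$ satisfy $(E+b)(u)=0$. Then $u$ is locally constant in $D$, so $z\in Z_0$. Hence $u\in V_0$ and $(a+b)(u)=0$, which forces $u=0$.

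**Part 2.** Fix $x_0$ and a small $c>0$, and let
$$\Psi(x)=\frac{h(x)^2}{w(x)}\exp\Big(c\sqrt{1+|x-x_0|^2/\delta^2}\Big).$$
It suffices to show that $|f_*|\le\Psi$ implies $|e|\le C\Psi$ almost everywhere. Part 2 then follows by homogeneity, letting $x_0$ run through a countable dense set.

By (H),
$$\Psi(y)\le e^{(3\varepsilon+c)d(x,y)}\Psi(x),\qquad|H\Psi|\le C(\varepsilon+c)\Psi .$$
If $\varepsilon$ and $c$ are small compared with $\tau$, then (1) and (6) give
$$\|e\|_{L^2(\mathcal B(x,1),\mu)}\le C\sum_le^{-\tau l}\|f_*\|_{L^2(\mathcal B(x,l+2),\mu)}\le C\omega(x)\Psi(x).$$
So the $\mu$-average of $|e|$ over $\mathcal B(x,1)$ is at most $C\Psi(x)$.

Assume first that $J$ is smooth as in Lemma 6. Then
$$\Phi_J(0)e-\Phi_J(H)e=f_*-Kf_* ,$$
and the right side is bounded by $C\Psi$, by (3). The kernel bound of Lemma 6 and the average bound show that $\Lambda=\operatorname{ess\,sup}|e|/\Psi$ is finite. After changing the sign of $f_*$ if necessary, the function $v=\Lambda\Psi-e$ is nonnegative and $\operatorname{ess\,inf}v/\Psi=0$.

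By (3) and (4),
$$\Phi_J(H)v-\Phi_J(0)v=-\Lambda KH\Psi+f_*-Kf_*\le\big(C(\varepsilon+c)\Lambda+C\big)\Psi .$$
On the other hand, Lemma 6 and $v\ge0$ give
$$\Phi_J(H)v(x)\ge\frac{c_0}{C\omega(x)^2}\int_{\mathcal B(x,r_0)}v\,d\mu\ge(c_1\Lambda-C)\Psi(x),$$
with $c_1=c_1(n,c_0,r_0)>0$. Evaluate both inequalities at points where $v/\Psi\to0$. This gives $c_1\Lambda\le C(\varepsilon+c)\Lambda+C$. For small $\varepsilon$ and $c$ we conclude that $\Lambda\le C$.

For general $J$, apply this to the normalized approximations $J^j$. The constants are uniform for large $j$. The corresponding multipliers converge to $m$ boundedly and pointwise, so the corresponding functions $e$ converge in $L^2(\mu)$. The bound passes to the limit.

**Part 3.** By uniqueness for the wave equation, $\cos(t\sqrt H)f=\cos(t\delta\sqrt{-\Delta})f$ for $|t|<r/\delta$. So the terms of (6) with $l+1<r/\delta$ agree for the two operators. The other terms sum to $O(e^{-\tau r/\delta})$ in operator norm. To conclude, use $f_*=\delta^2f$, the equality $\|f\|_{L^2(\mu)}=\delta^{-1}\|f\|_{L^2}$, and the inequality $\|\cdot\|_{L^2}\le\delta\|\cdot\|_{L^2(\mu)}$. ∎

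## 5. Proof of Corollary 3

**Comparison with an exact model.** Mollify $\sigma$ and $\alpha$ at the variable scale $\delta\eta(x)$, where $\eta$ is the regularized distance. The results $\tilde\sigma$ and $\tilde\alpha$ differ from $\sigma$ and $\alpha$ by $O(\delta\sigma)$. Their derivatives of order $j\ge1$ are $O((\delta\sigma)^{1-j})$. Therefore
$$h=\delta\tilde\sigma,\qquad w=\tilde\alpha\,\tilde\sigma^{2-2s}$$
satisfy (H) with $\varepsilon=C\delta$, and $|a-a_0|\le C\delta a_0$ as quadratic forms.

Take $J=2\overline C_{n,2}\mathbf 1_{(0,1)}$. The kernel $\gamma$ and the symmetrized kernel of $E_\delta$ agree up to a factor $1+O(\delta)$, except on a shell $\big||x-y|/h(x)-1\big|\le C\delta$. On the shell both are $O(wh^{-n-2})$. There use
$$|u(x)-u(y)|^2\le2|u(x)-u(z)|^2+2|u(z)-u(y)|^2,$$
and average over $z\in B(\frac{x+y}2,\frac{h(x)}4)$. For fixed $x$ or fixed $y$, the shell has volume $O(\delta h^n)$. So it contributes at most $C\delta E(u)$. Hence
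$$|E_\delta(u)-E(u)|\le C\delta E(u).$$

Let $V=V_0=\mathfrak X_{s,0}$ be the admissible space of [1] for $a_0+b$. Then $V+Z$ is its admissible space $\mathfrak X_{s,\delta}$ for $E_\delta+b$. One inclusion holds because elements of $Z$ are limits of test functions. For the other, use the boundary-localized convolution $K_\delta$ of [1]. By [1, Theorem 3.3, Proposition 3.7, Corollary 4.5], for admissible $u$ we have $a_0(K_\delta u)<\infty$ and $\sigma^{-s}(u-K_\delta u)\in L^2$, and $K_\delta u$ has the same trace as $u$.

Now pass through the four forms $E_\delta+b$, $E+b$, $a+b$, $a_0+b$. The last is coercive in $L^2$ by [1, Lemma 5.3]. Each step changes the solution by $O(\delta)\|f\|_{L^2}$ in the norm $(E+b)^{1/2}$. For the outer steps this follows from the two form comparisons and $E\le a$. For the middle step it is Theorem 2(1). This proves the energy estimate.

**A consistency estimate.** Let $\varpi=\alpha\sigma^{2-2s}$, and use the norm and inner product of $L^2(\varpi\,dx)$. Interior $H^2$ estimates on Whitney balls give
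$$\mathcal N:=\|\nabla u_0\|^2+\|\sigma\nabla^2u_0\|^2\le C\|f\|_{L^2}^2 .$$
For $|z|\le1$ and $0\le t\le\delta$, put $p=z\cdot\nabla u_0$ and $X_t(x)=x+t\sigma(x)z$. The map $X_t$ is a bi-Lipschitz bijection of $D$ with Jacobian $1+O(t)$. It changes $\sigma$ and $\varpi$ by factors $1+O(t)$. Hence
$$\|p\circ X_t-p\|+\|p\circ X_t^{-1}-p\|\le Ct\,\mathcal N^{1/2}.$$
By the fundamental theorem of calculus,
$$E_\delta(u_0)-a_0(u_0)=\overline C_{n,2}\int_{B_1}\Big(\Big\|\frac1\delta\int_0^\delta p\circ X_t\,dt\Big\|^2-\|p\|^2\Big)dz .$$
Let $Y(t)=\langle p,p\circ X_t\rangle$, so that $Y'(t)=\int\varpi\sigma p\,(z\cdot\nabla p)\circ X_t\,dx$. Changing variables by $X_t$ gives $|Y'(t)-Y'(0)|\le Ct\mathcal N$. The integrand above is therefore $\delta Y'(0)+O(\delta^2\mathcal N)$. Since $Y'(0)$ is odd in $z$,
$$|E_\delta(u_0)-a_0(u_0)|\le C\delta^2\|f\|_{L^2}^2 .$$

**Conclusion.** The two variational equations imply
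$$\int_\Omega f(u_\delta-u_0)=(E_\delta+b)(u_\delta-u_0)+(a_0-E_\delta)(u_0).\tag{7}$$
The right side is $O(\delta^2)\|f\|_{L^2}^2$. The map $f\mapsto u_\delta-u_0$ is self-adjoint on $L^2(\Omega)$, so its norm is $O(\delta^2)$. ∎

## 6. Proof of Theorem 4

As in the lattice construction [8], we work one line at a time. Fix $\theta\in S^{n-1}$, a point $\zeta\in\theta^\perp$, and a component of $D\cap(\zeta+\mathbb R\theta)$, with arclength $s$. Since $h\le\sigma$, the coordinate $\xi=\int ds/h$ maps this component onto $\mathbb R$. The function $\log h$ is $1$-Lipschitz in $\xi$.

A bond with endpoints $s_0<s_1$ becomes an interval $[\xi,\xi+\rho]$. From $dx\,dy=(s_1-s_0)^{n-1}ds_0\,ds_1\,d\zeta\,d\theta$ we get
$$d\nu=\rho^{n-2}(s_1-s_0)\,d\xi\,d\rho\,d\zeta\,d\theta .$$
For fixed $\rho$, the values of $\xi$ whose bond covers a given point form an interval of length $\rho$. So for every nonnegative or integrable $\Phi$,
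$$\iint\Big(\int_0^1\Phi(x+t(y-x),\rho\theta)\,dt\Big)d\nu=\int_D\int_{B_1}\Phi(x,z)\,dz\,dx .\tag{8}$$

**Part 1.** Write $\hat z=z/|z|$. Apply (8) to $\Phi=W(G\hat z,z)$ to get the value of $I_h(u)$. Apply it to $\Phi=\partial_pW(G\hat z,z)\cdot\nabla v(x)\hat z$ to get the first variation. Identity (8) also supplies the majorant needed to differentiate under the integral. For convex $W$, use Jensen's inequality on each bond, and then (8) with $\Phi=W(\nabla u(x)\hat z,z)$.

**Part 2.** Let $\mathcal R=A_0-A_h\ge0$. We claim that for $\varphi\in H^2\cap H^1_0$ and $v\in H_0^1$,
$$|\mathcal R(\varphi,v)|\le C\|\nabla^2\varphi\|_{L^2}\min\big\{\|v\|_{L^2},\ \delta A_h(v)^{1/2}\big\},\qquad\mathcal R(\varphi)\le C\delta^2\|\nabla^2\varphi\|_{L^2}^2 .\tag{9}$$

On each line, write $\varphi$ and $v$ for the components along $\theta$, and use primes for $s$-derivatives. Let $\Pi v$ be the affine interpolant of $v$ on a bond. By (8) and integration by parts, a component of the line contributes to $\mathcal R(\varphi,v)$ the amount
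$$-\int_0^1q(\rho)\rho^{n-2}\int_{\mathbb R}\int_{s_0}^{s_1}\varphi''\,(v-\Pi v)\,ds\,d\xi\,d\rho .\tag{10}$$
For $v=\varphi$, the innermost integral is at most $(s_1-s_0)^2\int_{s_0}^{s_1}|\varphi''|^2$ in absolute value. Together with (8), this gives the second bound in (9).

For the first bound, parametrize the bond by $\xi+t$ with $0<t<\rho$. Then $ds=h\,dt$, and $h$ is comparable to $h(\xi)$ along the bond. The inequality
$$|v-\Pi v|(\xi+t)\le|v(\xi+t)|+|v(\xi)|+|v(\xi+\rho)|,$$
Cauchy–Schwarz in $\xi$, and $\int_0^1q\rho^{n-1}d\rho<\infty$ give the bound involving $\|v\|_{L^2}$.

Next define
$$T(t)^2=\int_{\mathbb R}|v(\xi+t)-v(\xi)|^2\,\frac{d\xi}{h(\xi)} .$$
Since $|v-\Pi v|(\xi+t)\le|v(\xi+t)-v(\xi)|+|v(\xi+\rho)-v(\xi)|$, the absolute value of (10) is at most
$$C\,\|h\varphi''\|_{L^2(ds)}\sup_{0\le t\le1}T(t).$$

Let $q$ have a positive lower bound on $(r_1,r_2)$, where $r_1>0$. The contribution $\mathfrak e$ of this component to $I_h(v)$ is at least $C^{-1}\int_{r_1}^{r_2}T(\rho)^2d\rho$. We also have
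$$T(t+t')\le T(t)+e^{|t|/2}T(t'),\qquad T(-t)\le e^{|t|/2}T(t).$$
For $0\le t\le(r_2-r_1)/2$, average the inequality $T(t)\le C(T(t+\rho)+T(\rho))$ over the left half of $(r_1,r_2)$. This gives $T(t)^2\le C\mathfrak e$. Iteration extends the bound to $0\le t\le1$. Cauchy–Schwarz over all components and lines completes the proof of (9).

By (9), $A_h(\varphi,\cdot)$ is bounded on $L^2$ for every $\varphi\in C_c^\infty(\Omega)$. These functions are dense in $H_0^1$ for $A_h$, because $A_h\le A_0$. So $A_h$ is closable, being the form of a nonnegative symmetric operator.

Elliptic regularity for the Lamé system gives $\|u_0\|_{H^2}\le C\|f\|_{L^2}$. Thus, for $v\in H_0^1$,
$$\int f\cdot v=A_h(u_0,v)+\mathcal R(u_0,v)\le C\|f\|_{L^2}A_h(v)^{1/2}.$$
Taking $f=v$ proves coercivity.

The identity $A_h(u_h-u_0,v)=\mathcal R(u_0,v)$, together with (9) and density, gives the energy estimate. As in (7),
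$$\int f\cdot(u_h-u_0)=A_h(u_h-u_0)+\mathcal R(u_0)=O(\delta^2)\|f\|_{L^2}^2 .$$
Self-adjointness gives the $L^2$ estimate. ∎

## 7. Proof of Theorem 5

By scaling, assume $R=1$. Apply the hypothesis to $\mathcal E(x_i,x_i\varphi)-\frac12\mathcal E(x_i^2,\varphi)$ and sum over $i$. This gives
$$\frac12\iint\varphi(x)|x-y|^2d\Gamma+\int\varphi\operatorname{tr}A=n\int\varphi\qquad(\varphi\in C_c^\infty(U)).\tag{11}$$

Write $t=x_n$ and $s=y_n$. Let $\psi=\zeta(x')\chi(t)$, where $\chi\in C_c^\infty(-4,4)$ equals $1$ on $[-3,3]$. Take $\zeta\ge0$ smooth and supported in $|x'|<L/2$, with $|\nabla\zeta|\le C/L$ and $\int\zeta\ge L^{n-1}/C$. When $n=1$, take $\zeta=1$.

The hypothesis gives $\mathcal E(t^2,t\psi)-\mathcal E(t,t^2\psi)=-2\int t\psi$. Expanding the left side,
$$\frac12\iint ts(t-s)(\psi(x)-\psi(y))\,d\Gamma+\int t^2Ae_n\cdot\nabla\psi=-2\int t\psi .\tag{12}$$
Split
$$\psi(x)-\psi(y)=\zeta(x')(\chi(t)-\chi(s))+\chi(s)(\zeta(x')-\zeta(y')),$$
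and split $\nabla\psi$ in the same way. By (11), the terms in which $\zeta$ is differenced or differentiated are $O(L^{n-2})$. The remaining terms involve only the two prescribed bulk laws.

A local side contributes $(\int\zeta)\int\chi'(\tau)\tau^2d\tau$, where the last integral runs over that side. On a nonlocal side, let $j(r)=\int J_\pm(|(z',r)|)\,dz'$. Then $\tau^2$ is replaced by
$$\iint_{s<\tau<t}ts(t-s)j(t-s)\,ds\,dt=\int_0^\infty j(r)\Big(r^2\tau^2-\frac{r^4}6\Big)dr=\tau^2-\frac{M_\pm}{12}.$$
Now $\int\chi'\tau^2=-2\int\tau\chi$, and $\chi'$ has integral $\mp1$ over $\{\pm\tau>0\}$. So (12) reduces to
$$\frac{M_+-M_-}{12}\int\zeta=O(L^{n-2}).$$
Hence $|M_+-M_-|\le C/L$. Undoing the scaling gives the theorem. ∎
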